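\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,fullpage}
\usepackage{natbib}
\bibpunct[, ]{(}{)}{,}{a}{}{,}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newenvironment{proof}{\paragraph{Proof:}}{\hfill$\Box$\medskip}
\newcommand{\Ex}{\mathbb{E}}

\title{Continuous Patrolling Games up to the Girth and Beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We consider the zero-sum game in which an Attacker needs time $\alpha$ at a point of a network of length $\mu$, and a unit speed Patroller tries to reach that point during the attack. On a tree the value is known to be $v^*=\alpha/(\mu+\lambda(E))$, where $\lambda(E)$ is the length of the extremity set, but in general only $\varepsilon$-optimal attacks were known. We define the extremity set of an arbitrary network and obtain: (i) an explicit attack of bounded time horizon that holds the Patroller to $v^*$ on every network, and so is exactly optimal on every tree, (ii) the value $v^*$ and optimal strategies on every network for all $\alpha$ up to the girth, with no condition on leaf arcs, and for longer attacks on Eulerian or highly connected networks with trees attached, and (iii) a necessary and sufficient condition for the value to be $v^*$ on a weakly Eulerian network, for all attack durations. For general networks, deciding whether the value is $v^*$ is NP-hard.
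\end{abstract}

\section{Introduction}

Patrolling games on graphs go back to \cite{AMP}. In the continuous version, an Attacker picks a point of a network $Q$ and a time interval of length $\alpha$, and the Patroller wins if her path meets that point during that interval. The value $V$ is the probability that she wins under optimal play.

Two general solutions are known. For a network with length $\mu$ and $l$ leaves, \cite{ABLP} proved that $V=\alpha/(\mu+l\alpha/2)$ when $\alpha\le g^*$. Here $g^*$ is the minimum of the girth $g$ (the length of a shortest circuit) and twice the length of the shortest leaf arc, so one short dead end is enough to make the range very small. For trees satisfying their Leaf Condition, the same authors proved that $V$ equals
\[
v^*=\frac{\alpha}{\mu+\lambda(E)},
\]
where $E$ is the set of points that cut off a subtree shorter than $\alpha/2$. \cite{BL} extended this formula to all trees. Their attacks are $\varepsilon$-optimal, over a time horizon that grows as $\varepsilon\to0$, and they left open the problem of finding optimal ones.

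This paper gives one theorem that contains both solutions, applies well beyond them, and provides exactly optimal strategies for both players. The main new ingredient is the timing of the attack. The attack time is a sum of independent uniform random variables, one for each arc near the ends of the network, and the ranges of these variables depend on where the attack takes place.

The results are arranged as follows. Section~\ref{sec:defs} defines $E$ for arbitrary networks. Section~\ref{sec:attack} constructs the attack and shows that it guarantees $V\le v^*$ on every network (Theorem~\ref{thm:attack}). For trees this solves the problem of Bui and Lidbetter. Section~\ref{sec:patrol} constructs a matching patrol under a condition on the individual $2$-edge-connected components (Theorem~\ref{thm:main}). In particular,
\[
V=v^*\quad\text{on every network, whenever }\alpha\le g
\]
(Corollary~\ref{cor:girth}). Trees are the case $g=\infty$. For a component that is Eulerian or highly connected, the girth can be replaced by a quantity comparable to the total length of the component, provided in the second case that no arc is too long.

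Section~\ref{sec:limits} examines where the formula stops. On weakly Eulerian networks, which include all cactus networks, we show that there is exactly one obstruction to it (Theorem~\ref{thm:weak}). On general networks, testing it is NP-hard (Theorem~\ref{thm:np}). We do not determine the value in the cases where it is below $v^*$.

\section{Literature Review}

Apart from the papers above, the closest work is that of \cite{ALMP} and \cite{Garrec}. Both solve the game on Eulerian networks, and the former also solves it on the line. Garrec proved that the value always exists and that the Patroller has an optimal mixed strategy. His bounds for three parallel unit arcs show that $V=\alpha/\mu$ can fail as soon as $\alpha>g$. Beyond the girth, that formula was established for parallel arcs by \cite{ABLP} and for complete networks by \cite{BL}, in suitable ranges of $\alpha$. Our result on highly connected networks covers a much wider class but does not improve their ranges for those two families.

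We use several ideas from earlier work. From \cite{ABLP} come the extremity set of a tree, the extra tours of it by the Patroller, the replacement of a leaf arc by a loop, and the use of the double tours of \cite{Sabidussi}. On a tree, the location of our attack has the same distribution as in \cite{BL}, and we follow them in cutting a patrol into excursions.

That distribution is built from the Equal Branch Density distribution, which \cite{Gal79} introduced for search games on trees. Our Lemma~\ref{lem:search} refines his bound on the expected search time to a comparison of distributions. Weakly Eulerian networks, and their reduction to trees by identifying points, also come from search games; see \cite{Gal00} and \cite{Alpern11}. Correcting parities inside disjoint spanning trees is a device of \cite{Jaeger}.

\section{Formal Definitions and the Extremity Set}\label{sec:defs}

A network $Q$ is a finite connected graph, possibly with loops and parallel arcs, whose arcs are intervals of positive length. It carries the shortest path metric and the length measure $\lambda$, and $\mu=\lambda(Q)$. Nodes of degree $2$ are allowed, so we may subdivide arcs. A \emph{patrol} is a $1$-Lipschitz map $S:[0,\infty)\to Q$. It is convenient to index attack intervals by their centers:
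\[
J_u=[u-\alpha/2,\,u+\alpha/2].
\]
An \emph{attack} is a pair $(x,u)$ with $x\in Q$ and $u\ge\alpha/2$. The Patroller's payoff is $1$ if $x\in S(J_u)$ and $0$ otherwise. We write $|Y|$ for the measure of a set of times $Y$, and $y_+=\max(y,0)$. Note that $\lambda(S(Y))\le|Y|$.

A \emph{bridge} is an arc that lies on no circuit. Deleting the interiors of all bridges leaves the $2$-edge-connected components, which we call \emph{islands}. The islands and bridges form a tree. An island may be a single node, in which case we count it as Eulerian. The network is \emph{weakly Eulerian} if every island is Eulerian.

The \emph{weight} $w(Y)$ of a set $Y\subset Q$ is its length with bridges counted twice. Every tour of $Q$ has length at least $w(Q)$, and a weakly Eulerian network has a tour of exactly that length. We assume throughout that $0<\alpha\le w(Q)$. (For larger $\alpha$, the number $v^*$ below exceeds $1$.) An interior point of a bridge separates $Q$ into two \emph{sides}.

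\begin{definition}[\textbf{Extremity set}]
The extremity set $E$ consists of the interior points of bridges that have a side of weight less than $\alpha$. We put $\Lambda=\mu+\lambda(E)$ and $v^*=\alpha/\Lambda$.
\end{definition}

On a tree, weight is twice length, and this is the definition of \cite{ABLP}.

To describe $E$, we choose a central island $C$. If some interior point of a bridge has sides of equal weight, make it a node and call it $C$. Otherwise direct each bridge towards its side of greater weight, and let $C$ be a sink in the tree of islands. In both cases, the side of smaller weight at an interior point $x$ of a bridge is the one not containing $C$, which we say lies \emph{beyond} $x$. Its weight strictly decreases as $x$ moves away from $C$. Insert a node wherever this weight equals $\alpha$. Every bridge is now either \emph{light}, with interior contained in $E$, or \emph{heavy}, with interior disjoint from $E$. All bridges beyond a light bridge are light.

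\begin{definition}[\textbf{Extremities and trunk}]
An \textbf{extremity} consists of a light bridge that is not beyond another light bridge, together with everything beyond it. Its \textbf{root} is the end of that bridge nearer to $C$. The \textbf{trunk} $K$ is what remains of $Q$ when the extremities, except for their roots, are deleted.
\end{definition}

The trunk is connected and its bridges are the heavy ones. Distinct extremities can meet only at their roots. It follows from the definitions that
\begin{equation}\label{eq:decomp}
w(Z)\le\alpha\ \text{ for each extremity }Z,\qquad \lambda(K)+\sum_Z w(Z)=\Lambda.
\end{equation}

\begin{definition}[\textbf{Short link}]
A \textbf{district} is an island of $K$ together with the extremities rooted on it. It is a \textbf{short link} if its weight is less than $\alpha$, it meets exactly two heavy bridges, and it meets them at different nodes.
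\end{definition}

\section{An Attack Strategy for Arbitrary Networks}\label{sec:attack}

In this section we prove the upper bound $V\le v^*$. We first define the attack, and then bound what the Patroller gains from one trip into an extremity.

\subsection{The Staggered Attack Strategy}

Let $R$ be a rooted tree, whose root is not counted as a leaf. For an arc $e$, let $a_e$ be twice the total length of the arcs beyond $e$, and let $b_e=a_e+2\lambda(e)$. Place mass $2\lambda(R)$ at the root, and let each non-leaf node pass its mass along its outgoing arcs $e$ in proportion to $b_e$. Let $m_i$ be the mass that reaches leaf $i$. Up to normalization, this is the Equal Branch Density distribution.

Let $U(c)$ be the uniform distribution on $[-c/2,c/2]$, with $U(0)$ the point mass at $0$. Take independent random variables $A_e\sim U(a_e)$ and $B_e\sim U(b_e)$. Writing $\pi_i$ for the path from the root to leaf $i$, define
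\begin{equation}\label{eq:offsets}
T=\sum_e A_e,\qquad T_i=\sum_{e\in\pi_i}B_e+\sum_{e\notin\pi_i}A_e .
\end{equation}
All these variables are symmetric about $0$.

An extremity $Z$ may contain circuits, so we first \emph{fold} it into a rooted tree $Z^\circ$. Identify the nodes within each of its islands. This turns each non-bridge arc into a loop, which we fold into a leaf arc of half the length. The resulting map $Z\to Z^\circ$ is $1$-Lipschitz, and $2\lambda(Z^\circ)=w(Z)$. Each leaf of $Z^\circ$ has exactly one preimage, which is a leaf of $Q$ or the midpoint of a non-bridge arc. We call these preimages \emph{targets}, and give each the mass $m_i$ of its leaf. For the network $Q$, we define $T$ and $T_i$ by (\ref{eq:offsets}), with $e$ ranging over the arcs of \emph{all} the trees $Z^\circ$.

\begin{definition}[\textbf{Staggered attack strategy}]
Let $M=\alpha+\frac12\sum_e a_e$ and $t\ge M$. The staggered attack around time $t$ is as follows.
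\begin{enumerate}
\item With probability $\lambda(K)/\Lambda$, attack a uniformly random point of $K$ during $J_{t+T}$.
\item With probability $m_i/\Lambda$, attack target $i$ during $J_{t+T_i}$.
\end{enumerate}
The location is chosen independently of the variables $A_e$ and $B_e$.
\end{definition}

The probabilities sum to $1$ by (\ref{eq:decomp}). Since $\lambda(\pi_i)\le\alpha/2$, both $|T|$ and $|T_i|$ are at most $M-\alpha/2$. So the whole attack takes place within $[t-M,t+M]$. If $Q$ is a tree and every extremity is a single arc, then $T=0$ and we recover, up to a time shift, the $E$-attack strategy of \cite{ABLP}.

\begin{example}\label{ex:k4}
Take $K_4$ with unit arcs. At one node attach an arc of length $1$ that forks into leaf arcs of lengths $1/4$ and $3/4$. Then $\mu=8$, $g=3$ and $g^*=1/2$. For $\alpha=3$ there is one extremity, made up of both leaf arcs and half of the arc before them. So $\Lambda=19/2$ and $v^*=6/19$. The trunk is attacked with probability $26/38$ and time offset $U(2)$. The leaves are attacked with probabilities $3/38$ and $9/38$, and their offsets are the independent sums $U(3)+U(1/2)$ and $U(3)+U(3/2)$.
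\end{example}

\subsection{The Upper Bound}

The offsets (\ref{eq:offsets}) are chosen to make the next lemma true. Its proof is in the Appendix.

\begin{lemma}\label{lem:search}
Let $R$ be a rooted tree, and let $S:\mathbb{R}\to R$ be a $1$-Lipschitz path that is at the root at all sufficiently early times. Let $f_i\le\infty$ be the time of its first visit to leaf $i$, let $m$ be the total mass of the leaves it visits, and let $G(t)$ be the time it spends away from the root up to time $t$. Then for all $t$,
\begin{equation}\label{eq:search}
\sum_i m_i\Pr(f_i+T_i\le t)\le\Ex\min\{m,\,G(t-T)\}.
\end{equation}
\end{lemma}

By conditioning, (\ref{eq:search}) remains true when one independent random variable is added to $T$ and to every $T_i$. So it holds for $R=Z^\circ$ with the offsets of the whole network.

An \emph{excursion} into an extremity $Z$ is a maximal open time interval during which a path is in $Z$ and away from its root.

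\begin{lemma}\label{lem:exc}
Let $I$ be a bounded excursion of a $1$-Lipschitz path $S$, and let $m$ be the total mass of the targets visited during $I$. Then $m\le\min\{\alpha,|I|\}$, and for all $t$,
\[
\sum_i m_i\Pr\big(i\in S(J_{t+T_i}\cap I)\big)\le\Ex\min\{m,\,|J_{t+T}\cap I|\}.
\]
\end{lemma}

\begin{proof}
Shift time so that $I=(0,D)$. Fold the path into $Z^\circ$ and keep it at the root outside $I$, so that $G(t)=\min\{t_+,D\}$. Letting $t\to\infty$ in (\ref{eq:search}) gives $m\le D$. Also $m\le w(Z)\le\alpha$.

Let $f_i\le l_i$ be the times of the first and last visits to a visited target $i$. A visit during $J_{t+T_i}$ requires both
\[
f_i\le t+T_i+\alpha/2\qquad\text{and}\qquad l_i\ge t+T_i-\alpha/2.
\]
Call the probabilities of these events $p_i$ and $q_i$. At least one of them always occurs, so both occur with probability $p_i+q_i-1$.

Put $X=t+T+\alpha/2$ and $Y=D+\alpha-X$. Summing over visited targets, Lemma~\ref{lem:search} and the symmetry of the offsets give $\sum m_ip_i\le\Ex\min\{m,X_+\}$. The reversed path $u\mapsto S(D-u)$ has first visit times $D-l_i$, so the same lemma gives $\sum m_iq_i\le\Ex\min\{m,Y_+\}$. Hence the sum in the statement is at most
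\[
\Ex\big[\min\{m,X_+\}+\min\{m,Y_+\}-m\big]\le\Ex\min\{m,X_+,Y_+\}.
\]
This is the claimed bound, since $|J_{t+T}\cap I|=\min\{\alpha,D,X_+,Y_+\}$ and $m\le\min\{\alpha,D\}$.
\end{proof}

\begin{theorem}\label{thm:attack}
On any network, every patrol intercepts the staggered attack with probability at most $v^*$. Hence $V\le\alpha/(\mu+\lambda(E))$. For $t=M$, the attack is over by time $(n+2)\alpha$, where $n$ is the number of light bridges.
\end{theorem}

\begin{proof}
Fix a patrol $S$. If it starts inside an extremity, extend it backwards in time to the root. For a bounded excursion $I$, let $m_I$ be the mass visited during $I$. For an unbounded excursion into $Z$, put $m_I=w(Z)$. The displayed inequality of Lemma~\ref{lem:exc} still holds for it, as we see by sending the path back to the root after time $t+M$.

There are countably many excursions, and each time belongs to exactly one of them or to $S^{-1}(K)$. So the interception probability $P_t(S)$ satisfies
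\begin{align}
\Lambda P_t(S)&=\Ex\,\lambda\big(K\cap S(J_{t+T})\big)+\sum_i m_i\Pr\big(i\in S(J_{t+T_i})\big)\notag\\
&\le\Ex\,|J_{t+T}\cap S^{-1}(K)|+\sum_I\sum_i m_i\Pr\big(i\in S(J_{t+T_i}\cap I)\big)\notag\\
&\le\Ex\,|J_{t+T}\cap S^{-1}(K)|+\sum_I\Ex\min\{m_I,|J_{t+T}\cap I|\}\notag\\
&\le\Ex\,|J_{t+T}|=\alpha.\label{eq:chain}
\end{align}
Finally, $a_e\le\alpha$ for all $e$, and $a_e=0$ unless $e$ is a light bridge. So $2M\le(n+2)\alpha$.
\end{proof}

\section{Solving the Game up to the Girth and Beyond}\label{sec:patrol}

We now turn to the Patroller. We first find good patrols of single islands, and then join them across the bridges.

\subsection{Patrolling an Island}

A \emph{walk} is a finite sequence of consecutive complete arc traversals at speed $1$. Closed walks are understood to be repeated periodically. A walk is \emph{spaced} if any two of its visits to an interior point of an arc are at least $\alpha$ apart.

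\begin{definition}[\textbf{$\alpha$-cover}]
An $\alpha$-cover of a network of positive length is a finite family of spaced closed walks which together traverse every arc the same number $N\ge1$ of times, counting one period of each walk.
\end{definition}

The following is Theorem~2 of \cite{ABLP}, adapted to a family of walks.

\begin{lemma}\label{lem:cover}
If a network $H$ has an $\alpha$-cover, the Patroller can intercept every attack on $H$ with probability at least $\alpha/\lambda(H)$.
\end{lemma}

\begin{proof}
Choose a walk with probability proportional to its length, and start it at a uniformly random phase. A walk of length $L$ is chosen with probability $L/(N\lambda(H))$. If it traverses an arc $k$ times, it intercepts an attack in the interior of that arc with probability $k\alpha/L$. Summing over the walks gives $\alpha/\lambda(H)$. The bound extends to nodes by taking limits, since $S(J_u)$ is closed.
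\end{proof}

In particular, a network with an $\alpha$-cover has length at least $\alpha$.

\begin{lemma}\label{lem:islands}
Let $H$ be an island of positive length. It has an $\alpha$-cover in each of the following cases.
\begin{enumerate}
\item[(i)] The girth of $H$ is at least $\alpha$.
\item[(ii)] $H$ is Eulerian and $\alpha\le\lambda(H)$.
\item[(iii)] With its nodes of degree $2$ suppressed, $H$ is $4r$-edge-connected for an integer $r\ge3$, has no arc longer than $\ell$, and satisfies $\alpha\le(1-2/r)\lambda(H)-2\ell$.
\end{enumerate}
\end{lemma}

Parts (i) and (ii) restate known constructions. The proof is in the Appendix.

\subsection{Joining the Islands}

Let $\hat Q$ be obtained from $K$ by attaching, for each extremity $Z$, a loop of length $w(Z)$ at its root. By (\ref{eq:decomp}), $\lambda(\hat Q)=\Lambda$. The bridges of $\hat Q$ are the heavy bridges. Each island $\hat H$ of $\hat Q$ is an island $H$ of $K$ with loops added, and its length is the weight of the district of $H$.

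\begin{lemma}\label{lem:join}
Suppose that each island of $K$ either has an $\alpha$-cover, or is Eulerian and lies in a district that is not a short link. Then $\hat Q$ has an $\alpha$-cover.
\end{lemma}

\begin{proof}
A \emph{pass} through $\hat H$ is a walk in $\hat H$, possibly of length $0$, each of whose two ends is assigned to a bridge incident to that end. A pass is not repeated periodically. A \emph{routing} of $\hat H$ is a finite family of spaced closed walks and spaced passes such that, for some $N\ge1$,
\begin{itemize}
\item each arc of $\hat H$ is traversed $N$ times, and each incident bridge is assigned $N$ ends;
\item every pass with both ends assigned to the same bridge has length at least $\alpha$.
\end{itemize}

\emph{Step 1: if $H$ or $\hat H$ has an $\alpha$-cover, then $\hat H$ has a routing.}
Given an $\alpha$-cover and a node $y$, fix one arc end at $y$. In each of the $N$ traversals of that arc, \emph{mark} the moment at which the walk is at that end. Two marks on one periodically repeated walk are at least $\alpha$ apart. Indeed, the point at distance $\varepsilon$ from that end is visited within time $\varepsilon$ of each mark, and $\varepsilon$ is arbitrary.

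To add a loop at $y$, insert it at every mark, always in the same direction. The walks remain spaced. So an $\alpha$-cover of $H$ gives one of $\hat H$.

Now take an $\alpha$-cover of $\hat H$, duplicated if necessary so that $N$ is even. For each incident bridge, make marks at its end in $\hat H$. Cut the walks at $N/2$ of these marks, and assign both ends of each cut to that bridge. Cuts for different bridges at the same moment are separated by passes of length $0$. A pass with both ends assigned to one bridge runs between two marks for that bridge, so it has length at least $\alpha$.

\emph{Step 2: every $\hat H$ has a routing.}
By Step 1 we may assume that $H$, and hence $\hat H$, is Eulerian, and that its district is not a short link. By Step 1 and Lemma~\ref{lem:islands}(ii) we may also assume $\lambda(\hat H)<\alpha$. Let $k$ be the number of incident bridges. We cannot have $k=0$, for then $\lambda(\hat H)=w(Q)\ge\alpha$. Nor can we have $k=1$, since both sides of every interior point of a heavy bridge have weight at least $\alpha$.

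If $k=2$, the two bridges meet $\hat H$ at the same node. Take two passes from one bridge to the other, each following an Euler tour of $\hat H$.

If $k\ge3$, fix an Euler tour and choose, for each bridge, one visit to its end. These visits divide the tour cyclically into $k$ segments, some possibly of length $0$. Take as passes the $k$ unions of two consecutive segments. No pass repeats an arc, and each joins two different bridges. In both cases we have a routing with $N=2$.

\emph{Step 3: joining the routings.}
Replicate the routings so that they share the same $N$. Take $N$ copies of each bridge, and at each of its ends match the copies with the $N$ pass ends assigned there. The passes and the copies link up into closed walks, with passes reversed where needed. Together with the closed walks in the routings, these traverse each arc of $\hat Q$ exactly $N$ times.

It remains to check that the new walks are spaced. Consider two visits to an interior point $x$ of an arc. If they belong to one occurrence of a pass, they are at least $\alpha$ apart. Otherwise, consider the bridges crossed from the first visit to the second, including the two crossings through $x$ if $x$ is on a bridge. They form a walk in the tree of islands that repeats a vertex or an edge. Such a walk crosses some bridge twice in succession. Between those two crossings lies a pass with both ends assigned to that bridge, and it takes time at least $\alpha$.
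\end{proof}

Combining the two players' strategies gives our main result.

\begin{theorem}\label{thm:main}
Suppose that every island beyond a light bridge is Eulerian, and that each island of the trunk either has an $\alpha$-cover, or is Eulerian and lies in a district that is not a short link. Then
\[
V=\frac{\alpha}{\mu+\lambda(E)}.
\]
The staggered attack is optimal for the Attacker. An optimal strategy for the Patroller is to randomize over the walks of Lemma~\ref{lem:join} as in Lemma~\ref{lem:cover}, touring an extremity whenever the walk traverses its loop.
\end{theorem}

\begin{proof}
Doubling the bridges of an extremity $Z$ makes it Eulerian, so $Z$ has a tour of length $w(Z)$ from its root. Map the loop of $Z$ along this tour, and map $K$ to itself. This is a $1$-Lipschitz map of $\hat Q$ onto $Q$. By Lemmas~\ref{lem:cover} and~\ref{lem:join}, the Patroller can guarantee $\alpha/\Lambda$ on $\hat Q$. The image of her strategy guarantees at least as much on $Q$. Theorem~\ref{thm:attack} gives the reverse inequality.
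\end{proof}

\begin{corollary}\label{cor:girth}
The conclusions of Theorem~\ref{thm:main} hold if every island of positive length satisfies one of the conditions of Lemma~\ref{lem:islands}. In particular, they hold on every network for $\alpha\le g$, and on every tree for all $\alpha\le2\mu$.
\end{corollary}

\begin{proof}
Every island of positive length has an $\alpha$-cover, and so has length at least $\alpha$. It therefore does not lie beyond a light bridge. The other islands are single nodes. These are Eulerian, and their districts cannot be short links.
\end{proof}

For $\alpha\le g^*$ we have $\lambda(E)=l\alpha/2$, and we recover the general solution of \cite{ABLP}. In Example~\ref{ex:k4} that solution applies for $\alpha\le1/2$, while Corollary~\ref{cor:girth} applies for $\alpha\le3$. Shortening a leaf arc makes the ratio between the two ranges as large as we like.

\section{When the Upper Bound Is Not Attained}\label{sec:limits}

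Since the staggered attack guarantees $v^*$ with no error term, it strongly restricts any Patroller who also guarantees $v^*$. Let $n_e(\tau)$ be the number of complete traversals of an arc $e$ during $[2M,\tau]$. Below, $O(1)$ denotes a quantity bounded independently of $\tau$ and of the patrol.

\begin{lemma}\label{lem:rigid}
Suppose $V=v^*$, and let $S$ be drawn from an optimal Patroller strategy. Then (i) and (ii) hold almost surely, and (iii) holds.
\begin{enumerate}
\item[(i)] After time $2M$, the patrol does not wait in $K$, and it follows arcs of $K$ at speed $1$ without turning. Its visits to any interior point of such an arc are at least $\alpha$ apart.
\item[(ii)] If $w(Z)<\alpha$, every excursion into $Z$ that starts after time $2M$ lasts exactly $w(Z)$. Any two such excursions start at least $\alpha$ apart.
\item[(iii)] For every arc $e$ of $K$, we have $\Ex\,n_e(\tau)=\tau/\Lambda+O(1)$.
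\end{enumerate}
\end{lemma}

The proof is in the Appendix. Recall that an optimal Patroller strategy always exists \citep{Garrec}.

\subsection{Weakly Eulerian Networks}

For these networks $w(Q)$ is the minimum tour time, so our standing assumption excludes only the durations for which the Patroller trivially wins.

\begin{theorem}\label{thm:weak}
Suppose $Q$ is weakly Eulerian. Then $V=v^*$ if and only if no district is a short link.
\end{theorem}

\begin{proof}
If there is no short link, Theorem~\ref{thm:main} applies. Suppose that $V=v^*$ and that some district is a short link. Let $H$ be its island in the trunk, let $h\ge1$ be the number of arcs of $H$, and let $e$ be one of its two heavy bridges. Every extremity in the district has weight less than $\alpha$.

Consider a stay in the district after time $2M$, ignoring any traversal or excursion already in progress at that time. By Lemma~\ref{lem:rigid}, we may view the stay as a sequence of traversals of arcs of $\hat H$, with excursions represented by loops. No arc of $\hat H$ is repeated. For at the first repetition, the two traversals would start at most $\lambda(\hat H)<\alpha$ apart. This contradicts (ii) for an added loop, and contradicts (i), applied to the midpoint, for an arc of $H$.

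So a stay that starts after time $2M$ lasts less than $\alpha$. By (i), the Patroller does not leave along the bridge by which she entered. Her route in $H$ therefore joins two different nodes without repeating an arc. As all degrees in $H$ are even, it omits at least one arc. Each such stay is immediately preceded or followed by a traversal of $e$, and different stays use different traversals. Hence
\[
\sum_{e'\in H}n_{e'}(\tau)\le(h-1)\,n_e(\tau)+O(1).
\]
Taking expectations and using (iii) gives $h\tau/\Lambda\le(h-1)\tau/\Lambda+O(1)$, which is false for large $\tau$.
\end{proof}

\begin{example}
Attach $k\ge2$ leaf arcs of length $L>g/2$ to distinct points of a circle of length $g$. If $k\ge3$, then $V=v^*$ for every $\alpha\le w(Q)$. If $k=2$, the circle is a short link exactly when $g<\alpha<2L$, and $V<v^*$ exactly in that range. So the bound $\alpha\le g$ in Corollary~\ref{cor:girth} is sharp even among networks with one circuit.
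\end{example}

\subsection{General Networks}

Unless $\mathrm{P}=\mathrm{NP}$, no criterion as simple as Theorem~\ref{thm:weak} covers all networks.

\begin{theorem}\label{thm:np}
Deciding whether $V=v^*$ is NP-hard, even for networks with two nodes and integer data.
\end{theorem}

\begin{proof}
The NP-complete problem \textsc{Partition} \citep{Karp} asks whether positive integers $c_1,\dots,c_n$ with sum $2c$ have a subset with sum $c$. Join nodes $y$ and $z$ by three unit arcs, and attach loops of lengths $c_0=c,c_1,\dots,c_n$ at $y$. Put $\alpha=2c+2$. There are no bridges, so $\Lambda=\mu=3c+3$ and $v^*=2/3$.

If the subset exists, the arcs split into three groups, each made up of one unit arc and loops of total length $c$. Deleting any one group leaves an Eulerian network of length $\alpha$. The three Euler tours form an $\alpha$-cover, so $V=v^*$.

Conversely, suppose $V=v^*$ and apply Lemma~\ref{lem:rigid}. Call the interval between consecutive visits to $z$, after time $2M$, a \emph{round}. By (i), each visit uses two different unit arcs. So two consecutive visits use a common arc, in distinct traversals. Applying (i) to points of that arc near $z$ shows that every round has length at least $\alpha$.

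By (iii), the number $\nu(\tau)$ of visits to $z$ during $[2M,\tau]$ has expectation $3\tau/(2\mu)+O(1)=\tau/\alpha+O(1)$. Let $W(\tau)$ be the time in $[2M,\tau]$ outside complete rounds of length exactly $\alpha$. Round lengths are integers, so a round of length $L>\alpha$ has $L-\alpha\ge L/(\alpha+1)$. Therefore
\[
W(\tau)/(\alpha+1)\le\tau-\alpha\nu(\tau)+O(1),
\]
and $\Ex\,W(\tau)$ is bounded. But by (iii) the expected time spent on loop $c_0$ is unbounded. So with positive probability some round of length exactly $\alpha$ includes this loop. By (i), that round repeats no loop. Its other loops have total length $\alpha-2-c=c$, and they give the required subset.
\end{proof}

\section{Conclusions}

The expression $\alpha/(\mu+\lambda(E))$, first found for trees, bounds the value of the continuous patrolling game on every network, and the Attacker can enforce it within a bounded time. It equals the value whenever the attack is no longer than the girth, and for longer attacks when the islands are long and Eulerian or highly connected. On weakly Eulerian networks it fails only in the presence of a short link.

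It remains open to find the value when there is a short link, even for a circle with two leaf arcs. It would also be useful to know how far the connectivity in Lemma~\ref{lem:islands}(iii) can be lowered, since any new $\alpha$-cover of an island yields new solutions through Theorem~\ref{thm:main}.

\section*{Appendix}

\paragraph{Proof of Lemma~\ref{lem:search}.}
We use induction on the number of arcs, and may assume $m>0$.

Suppose $R$ is one arc of length $s$, whose leaf is first visited at time $f$. Then $m=2s$ and $T=0$, and the left side of (\ref{eq:search}) is $\min\{2s,(t-f+s)_+\}$. This is at most $G(t)$, because $S$ is away from the root during $(f-s,f+s)$.

Suppose several arcs leave the root, giving branches $R_j$. The leaf masses of $R_j$ are the same as in $R$. Apply the induction hypothesis to $R_j$ and the path obtained by collapsing the other branches to the root. Add $\sum_{e\notin R_j}A_e$ to its offsets and sum over $j$. The visited masses add up to $m$, and the times away from the root add up to $G$. Since a sum of minima is at most the minimum of the sums, (\ref{eq:search}) follows.

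Finally, suppose a single arc $e$ of length $s$ leaves the root and leads to a subtree $R'$. Write $a=a_e>0$, $b=b_e=a+2s$ and $\theta=m/b\in(0,1]$. Use primes for $R'$ and the path obtained by collapsing $e$. Then
\[
m_i=(b/a)m_i',\qquad m'=\theta a,\qquad T=T'+A_e,\qquad T_i=T_i'+B_e.
\]
By induction, the left side of (\ref{eq:search}) is at most $(b/a)\,\Ex\min\{\theta a,G'(t-T'-B_e)\}$. Condition on $T'$ and put $c=t-T'+b/2$. It is enough to show that
\begin{equation}\label{eq:rect}
\int_0^b\min\{\theta a,\,G'(c-v)\}\,dv\le\int_0^a\min\{\theta b,\,G(c-s-v)\}\,dv .
\end{equation}

We claim that
\begin{equation}\label{eq:shift}
G(u-s+\rho)\ge G'(u)+\rho\qquad\text{whenever }G'(u)>0\text{ and }0\le\rho\le2s.
\end{equation}
Let $Y$ be the set of times up to $u$ at which $S$ is at distance more than $s$ from the root, so that $|Y|=G'(u)$. Let $y_0=\inf Y$. The sets $(y_0-s,\,y_0-s+\rho)$ and $Y+(\rho-s)$ are disjoint and contain no time later than $u-s+\rho$. Since $S$ is $1$-Lipschitz, it is away from the root on both. This proves (\ref{eq:shift}).

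The two sides of (\ref{eq:rect}) are $\theta$ times the areas of
\begin{align*}
\Omega'&=\{(z,v)\in[0,a]\times[0,b]:\ \theta z<G'(c-v)\},\\
\Omega&=\{(z,v)\in[0,b]\times[0,a]:\ \theta z<G(c-s-v)\}.
\end{align*}
Consider the map $(z,v)\mapsto(z+\rho,v-\rho)$, where $\rho=\min\{2s,(z+v-a)_+\}$. It translates each line $z+v=\text{constant}$ along itself, so it is injective and preserves area. It sends $[0,a]\times[0,b]$ into $[0,b]\times[0,a]$, because there $0\le\rho\le2s$ and $v-a\le\rho\le v$. For $(z,v)\in\Omega'$, inequality (\ref{eq:shift}) gives
\[
G\big(c-s-(v-\rho)\big)\ge G'(c-v)+\rho>\theta z+\rho\ge\theta(z+\rho).
\]
So the map sends $\Omega'$ into $\Omega$, which proves (\ref{eq:rect}).
\hfill$\Box$

\paragraph{Proof of Lemma~\ref{lem:islands}.}
(i) A connected network without leaves has a closed walk that traverses each arc twice and never immediately reverses along an arc. This is due to \cite{Sabidussi}, and is Theorem~3 of \cite{ABLP}. Between two visits to a point, such a walk covers a circuit, so it is spaced.

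(ii) Take an Euler tour.

(iii) A $2k$-edge-connected graph has $k$ edge-disjoint spanning trees \citep{NW,Tutte}. Take $2r$ such trees in $H$ and keep the $r$ shortest, each of which has length at most $\lambda(H)/r$. Add the other arcs one at a time, always to a class of least current length. This partitions the arcs into connected spanning subgraphs $P_1,\dots,P_r$, each of length at most $\lambda(H)/r+\ell$.

Call a set of arcs a \emph{join} if it has the same odd-degree nodes as $H$. For any even number of prescribed nodes, a connected spanning subgraph contains a set of arcs whose odd-degree nodes are exactly those. (Pair the nodes and take the symmetric difference of paths between the pairs.) Put $Y_0=\emptyset$. For $j=1,\dots,r$ in turn, we can therefore choose $X_j\subset P_j$ so that $F_j=Y_{j-1}\cup X_j$ is a join, and put $Y_j=P_j-X_j$.

The sets $F_1,\dots,F_r,Y_r$ partition the arcs. If $r$ is even, then $Y_r$ is a join by parity. If $r$ is odd, all degrees in $Y_r$ are even, and we add it to $F_r$. Either way the arcs are partitioned into joins, each contained in the union of two classes $P_j$. The complement of each join has even degrees, is connected because it contains a third class, and has length at least $\lambda(H)-2(\lambda(H)/r+\ell)\ge\alpha$. Every arc lies in all but one of these complements. So their Euler tours form an $\alpha$-cover.
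\hfill$\Box$

\paragraph{Proof of Lemma~\ref{lem:rigid}.}
For every $t\ge M$ we have $P_t(S)\le v^*$ for all $S$, while optimality gives $\Ex\,P_t(S)\ge v^*$. By Fubini's theorem, almost every $S$ gives equality throughout (\ref{eq:chain}) for almost every $t\ge M$. Fix such an $S$.

We use the following fact, which also comes from Fubini's theorem. If $\phi\ge0$ is measurable, $\xi$ is a random variable with $|\xi|\le M$, and $\Ex\,\phi(t+\xi)=0$ for almost all $t\ge M$, then $\phi(u)=0$ for almost all $u\ge2M$. Applied to the first and last inequalities of (\ref{eq:chain}), it shows that for almost all $u\ge2M$:
\begin{enumerate}
\item[(a)] $\lambda(K\cap S(J_u))=|J_u\cap S^{-1}(K)|$;
\item[(b)] no target is visited during $J_u$ in two different excursions;
\item[(c)] $|J_u\cap I|\le m_I$ for every excursion $I$.
\end{enumerate}
By continuity, (a) and (c) hold for all $u\ge2M$.

(i) Since $\lambda(S(Y))\le|Y|$ always holds, (a) and subadditivity force equality for every Borel set $Y\subset J_u\cap S^{-1}(K)$. So the patrol spends zero time at the nodes of $K$. On a short time interval inside an arc, its image is as long as the interval, so it moves at speed $1$ in one direction. Two visits to an interior point less than $\alpha$ apart would cover a neighborhood of that point twice within one $J_u$, contradicting the equality.

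(ii) Write $w=w(Z)<\alpha$. By (c), there is no unbounded excursion into $Z$. Let $I$ be a bounded one that starts after time $2M$, with length $D$ and visited mass $m=\theta w$. Taking $u$ to be the midpoint of $I$ in (c) gives $\min\{\alpha,D\}\le m$. As $m<\alpha$, Lemma~\ref{lem:exc} yields $D=m$. In particular $\theta>0$.

We claim that $\theta=1$. This is clear if $Z^\circ$ is a single arc. Otherwise let $s$ be the length of its first arc. The excursion spends time at least $2s$ on that arc. It spends time at least $\theta(w-2s)$ beyond it, by Lemma~\ref{lem:search} applied to the subtree there with $t\to\infty$. So $\theta w\ge2s+\theta(w-2s)$, which gives $\theta=1$. Thus $D=w$ and every target in $Z$ is visited.

Measure the first and last visit times $f_i\le l_i$ from the start of $I$. After division by $w$, the right side of (\ref{eq:search}) is the distribution function of $T$ plus an independent uniform variable on $[0,w]$. Comparing means gives $\sum_i(m_i/w)f_i\ge w/2$. Reversing time gives $\sum_i(m_i/w)l_i\le w/2$. So each target is visited exactly once, and the weighted mean of the visit times is $w/2$.

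Hence, for two such excursions starting $\delta$ apart, the weighted mean gap between the two visits to a target is $\delta$. If $\delta<\alpha$, some target has a gap less than $\alpha$. Then (b) fails on an interval of values $u>2M$, a contradiction.

(iii) Let $p(x,u)\ge v^*$ be the probability that the optimal strategy intercepts the attack $(x,u)$. Its average under every staggered attack is $v^*$. Applying the fact above to $\phi(u)=\int_K(p(x,u)-v^*)\,d\lambda(x)$ shows that $p=v^*$ almost everywhere on $K\times[2M,\infty)$. Choose an interior point $x$ of $e$ with $p(x,u)=v^*$ for almost all $u\ge2M$. By (i), the set of $u\in[2M,\tau]$ with $x\in S(J_u)$ has measure $\alpha n_e(\tau)+O(1)$. Taking expectations gives $v^*\tau=\alpha\,\Ex\,n_e(\tau)+O(1)$, as required.
\hfill$\Box$

\end{document}
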